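\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pm}{\mathbb P}
\newcommand{\expE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\glSurv}{\ensuremath{\mathrm{glSurv}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{assum}[theo]{Assumption}

\title{Generalised principal eigenvalues and critical extinction of branching random walks in random environment on groups}
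\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a branching random walk in a uniformly elliptic i.i.d.\ random environment survives, on an arbitrary infinite finitely generated group and without any symmetry assumption. The two generalised principal eigenvalues of Berestycki and Rossi, which govern survival and survival in expectation, are shown to be almost surely equal to the same constant $\rho$. The process survives with positive probability if and only if $\rho>1$; in particular, it dies out at criticality. On survival the population grows at exponential rate exactly $\rho$. We deduce a necessary and sufficient condition for the existence of steady states of the discrete FKPP equation with random drift and growth rate. Both the equality of the eigenvalues and extinction at criticality can fail if independence is weakened to ergodicity.
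\end{abstract}

\section{Introduction}

A non-degenerate Galton--Watson process survives with positive probability exactly when its expected size grows exponentially. This contains two assertions: the first moment locates the phase transition, and the process dies out at the transition. Both remain true for irreducible processes with finitely many types.

With infinitely many types, both are false. Maillard and Tough \cite{MT} attach to a general branching Markov process two numbers $\rho'_c\le\rho''_c$, modelled on the generalised principal eigenvalues of Berestycki and Rossi \cite{BR}. They show that $\rho_c'$ is the threshold for global survival and that $\rho_c''$ is the upper growth rate of the expected population. For continuous-time branching random walks, a related description of the threshold is due to Bertacchi and Zucca \cite{BZ}. Berestycki and Rossi had conjectured that their two eigenvalues coincide. This is proved in \cite{MT} for symmetric operators on spaces of subexponential growth, and disproved there in general. That paper also contains an example of survival at criticality. Rossi and Tough \cite{RT} have since shown that for the self-adjoint logistic equation on $\R^d$, survival at criticality is possible precisely when $d\ge7$.

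These counter-examples use carefully designed media. It is natural to ask whether the classical picture is restored in a typical disordered medium. The standard model is the branching random walk in random environment, in which each site independently receives a random law for the number and positions of the children of the particles located there. The resulting operator is not symmetric, and the underlying graph may grow exponentially.

For this model, \emph{local} survival is well understood. See Comets, Menshikov and Popov \cite{CMP} in dimension one, Comets and Popov \cite{CPa} on $\Z^d$, and M\"uller \cite{Muller} on Cayley graphs. Growth exponents on $\Z^d$ are studied in \cite{CPb}, for particles that always have at least one child. Exact criteria for \emph{global} survival are known in dimension one, by Bartsch, Gantert and Kochler \cite{BGK} and by Gantert, M\"uller, Popov and Vachkovskaia \cite{GMPV}. They are also known in some models where the environment is renewed at each time step. This goes back to Smith and Wilkinson \cite{SW} and Athreya and Karlin \cite{AK} when there is no spatial variable. For simple random walk displacements on $\Z^d$ it is due to Comets and Yoshida \cite{CY} away from criticality, and to Garet and Marchand \cite{GM} at criticality. On directed trees, the analogue of $\rho_c'=\rho_c''$ is due to Lyons and Pemantle \cite{LP}. For an environment that does not change in time, we know of no necessary and sufficient criterion even on $\Z^2$. In this paper we obtain one on every infinite finitely generated group.

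\paragraph{Main contributions.}
For uniformly elliptic i.i.d.\ environments, we prove the following.
\begin{itemize}
\item The eigenvalues $\rho_c'$ and $\rho_c''$ almost surely equal the same constant $\rho$ (Theorem~\ref{th:equal}). In the language of percolation, the phase transition is sharp.
\item Survival has positive probability if and only if $\rho>1$, and then the population grows at rate $\rho$ on the event of survival (Theorem~\ref{th:survival}). Thus the critical process dies out, and the phase transition is continuous (Corollary~\ref{cor:thinning}).
\item The Berestycki--Rossi conjecture holds almost surely for discrete elliptic operators $L$ with i.i.d.\ coefficients. The equation $Lu=u^2$ has a positive bounded solution if and only if the common eigenvalue is positive (Theorem~\ref{th:continuous}).
\item Independence cannot be replaced by ergodicity. There are uniformly elliptic ergodic environments with $\rho_c'<\rho_c''$ on every group of exponential growth, and with survival at criticality on $\Z^2$.
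\end{itemize}
We work in discrete space and do not treat diffusions. Several of the works cited above allow weaker ellipticity or moment assumptions in their particular geometries.

In the absence of local survival, both main proofs use a deterministic \emph{height function} on the group as a substitute for a time coordinate. It comes from a function that is superharmonic in all environments at once, a device used for local survival in \cite{CMP,CPa}. To prove $\rho'_c=\rho''_c$ we need a lower tail estimate strong enough to beat exponential volume growth. We obtain it by combining the averaging trick of Benjamini, Kalai and Schramm \cite{BKS}, Chatterjee's idea of producing many nearly optimal paths by resampling \cite{Chatterjee}, and Talagrand's inequality \cite{Talagrand}. For critical extinction, we show that the leftmost infinite line of descent splits at a positive density of heights. A distinguished infinite path was used to deduce exponential growth from survival by Fukushima and Yoshida \cite{FY}, for linear systems on $\N\times\Z^d$.

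\paragraph{Overview of the paper.}
Section~\ref{sec:discrete} states and proves the results in discrete time. Section~\ref{sec:continuous} transfers them to continuous time and to the FKPP equation. Section~\ref{sec:examples} contains the two counter-examples.

\section{Discrete-time results}\label{sec:discrete}

Let $\Gamma$ be an infinite group with identity $e$, generated as a group by a finite set $S$. We assume that one of the following holds.
\begin{itemize}
\item \emph{Static case}: every element of $\Gamma$ is a product of elements of $S$.
\item \emph{Directed case}: there is a homomorphism $\tau:\Gamma\to\R$ with $\tau(s)>0$ for all $s\in S$.
\end{itemize}
The static case includes all Cayley graphs. The directed case includes environments that are i.i.d.\ in time and space, by taking $S=\{1\}\times S_0\subset\Z\times\Gamma_0$.

The environment is a family $\omega=(\omega_x)_{x\in\Gamma}$ of i.i.d.\ random probability measures on $\N_0^S$, with law $\bP$ and expectation $\bE$. Given $\omega$, particles reproduce independently. A particle at $x$ samples $\xi=(\xi_s)_{s\in S}$ from $\omega_x$, and is replaced by $\xi_s$ children at $xs$ for each $s$. We write $|\xi|=\sum_s\xi_s$.

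\begin{assum}\label{assum}
There is $\kappa\in(0,1)$ such that, $\bP$-almost surely,
\[
\omega_e(\xi_s\ge1)\ge\kappa\quad\text{for all }s\in S,\qquad \int|\xi|^2\,d\omega_e\le\kappa^{-1}.
\]
Moreover, $\omega_e(|\xi|=1)<1$ with positive probability.
\end{assum}

The last condition only excludes a single particle performing a random walk. Assumption~\ref{assum} is in force throughout this section.

We write $\Pm^\omega_x$ for the law of the process started from one particle at $x$, and $\Pm_x=\int\Pm_x^\omega\,\bP(d\omega)$ for the annealed law, regarded as a joint law of the environment and the process. The position of a particle $v$ is $X_v$, its generation is $|v|$, and the size of generation $n$ is $N_n$. Global survival is the event $\glSurv=\{N_n\ge1\ \forall n\}$. The mean matrix is given by
\[
m(x,xs)=\int\xi_s\,d\omega_x\in[\kappa,\kappa^{-1}],\qquad s\in S,
\]
and vanishes elsewhere. Thus $\expE^\omega_x[N_n]=m^n1(x)$. We put $\bar m=\operatorname{ess\,sup}m1(e)\le\kappa^{-1}$.

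As in \cite{MT}, define
\begin{align*}
\rho'_{c,x}&=\sup\{r\ge0:\exists u:\Gamma\to[0,\infty)\text{ bounded},\ mu\ge ru,\ u(x)>0\},\\
\rho''_{c,x}&=\inf\{r\ge0:\exists u:\Gamma\to[1,\infty],\ mu\le ru,\ u(x)<\infty\},
\end{align*}
and let $\rho_c=\limsup_n m^n(e,e)^{1/n}$ be the spectral radius. In the directed case $\rho_c=0$. In the static case, $\rho_c$ is the supremum of the spectral radii of the restrictions of $m$ to finite sets, and irreducible restrictions suffice \cite[Theorem 2.9]{MT}. By \cite[Theorems 2.2 and 2.11]{MT},
\begin{equation}\label{eq:MT}
\rho_c\le\rho'_{c,x}\le\liminf_{n\to\infty}(m^n1(x))^{1/n}\le\limsup_{n\to\infty}(m^n1(x))^{1/n}=\rho''_{c,x}.
\end{equation}

Our first theorem closes the gap between $\rho'_{c,x}$ and $\rho''_{c,x}$. The existence of the limit is part of the statement.

\begin{theo}\label{th:equal}
There is a constant $\rho$ such that, for $\bP$-almost every $\omega$ and every $x\in\Gamma$,
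\[
\rho'_{c,x}=\lim_{n\to\infty}\big(\expE_x^\omega[N_n]\big)^{1/n}=\rho''_{c,x}=\rho.
\]
\end{theo}

Our second theorem is the survival criterion, including the critical case.

\begin{theo}\label{th:survival}
For $\bP$-almost every $\omega$ and every $x\in\Gamma$:
\begin{enumerate}
\item $\Pm_x^\omega(\glSurv)>0$ if and only if $\rho>1$;
\item $N_n^{1/n}\to\rho$, $\Pm_x^\omega$-almost surely on $\glSurv$.
\end{enumerate}
\end{theo}

For $p\in(0,1]$, consider the process in which each child is kept independently with probability $p$. Let $\theta(p)$ be its annealed survival probability.

\begin{cor}\label{cor:thinning}
The function $\theta$ is continuous on $(0,1]$, and $\theta(p)>0$ if and only if $p\rho>1$. If $p\rho<1$, then for almost every $\omega$ the probability of surviving $n$ generations decays exponentially in $n$.
\end{cor}

\begin{rmk}
The constant $\rho$ differs in general from $\rho_c$, which governs local survival. For instance, on $\Z^d$ let $m(x,x+s)=b_xp_s$, where $(p_s)$ is a probability vector with non-zero mean and $b_x\in[b_-,b_+]$. Then $\rho\ge b_-$, whereas $\rho_c\le b_+\inf_\vartheta\sum_sp_se^{-\vartheta\cdot s}$. Hence $\rho_c<\rho$ whenever $b_+/b_-$ is close enough to $1$.
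\end{rmk}

\subsection{Preliminaries and the height function}

A \emph{path} of length $|\gamma|=n$ is a sequence $\gamma=(x_0,\dots,x_n)$ with $x_{i+1}\in x_iS$. Its \emph{weight} is $w(\gamma)=\prod_{i<n}m(x_i,x_{i+1})$. This is the expected number of particles whose ancestral line is $\gamma$. We write $S^n$ for the set of products of $n$ elements of $S$.

Let $\calF_n$ be generated by the genealogy and positions up to generation $n$. Under $\Pm_x$ and given $\calF_n$, the variables $\omega_y$ at sites $y$ not occupied before generation $n$ are still i.i.d.\ with their original law.

The group acts ergodically on $(\omega_x)$ by left translations, so $\rho_c$ is deterministic. Suppose that $f(x)$ is a translation-covariant function of $\omega$ with $f(x)\ge f(xs)$ for all $s\in S$. The two sides have the same law, so they are almost surely equal. Hence $f$ is constant on $\Gamma$, and deterministic by ergodicity. Since $m^{n+1}1(x)\ge\kappa\,m^n1(xs)$, this applies to $\rho''_{c,x}$. \emph{From now on, $\rho$ denotes the constant value of $\rho''_{c,x}$.} Note that $\kappa\le\rho\le\bar m$.

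Call a measurable set $\calA$ of rooted trees \emph{upward closed} if a tree belongs to $\calA$ as soon as the tree of descendants of one of its vertices does. We identify $\calA$ with the event that the family tree belongs to it; $\glSurv$ is an example. For such a set, $\Pm^\omega_x(\calA)\ge\kappa\Pm^\omega_{xs}(\calA)$. The same argument therefore gives
\begin{equation}\label{eq:positive}
\Pm_e(\calA)>0\quad\Longrightarrow\quad\Pm_x^\omega(\calA)>0\text{ for all $x$, $\bP$-almost surely.}
\end{equation}

If a site $x$ is occupied in infinitely many generations then almost surely so is every $xs$, by the conditional Borel--Cantelli lemma. Consequently,
\begin{equation}\label{eq:range}
\text{almost surely on $\glSurv$, infinitely many sites are visited.}
\end{equation}

\begin{lem}[Height function]\label{lem:height}
Let $r>0$ and $r\ge\rho_c$. There are a deterministic function $h:\Gamma\to\R$ with $h(e)=0$ and a constant $C_0>0$ such that $|h(xs)-h(x)|\le C_0$ for all $x\in\Gamma$, $s\in S$, and almost surely
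\begin{equation}\label{eq:super}
\sum_{s\in S}m(x,xs)e^{-h(xs)}\le re^{-h(x)}\quad\text{for all }x\in\Gamma.
\end{equation}
If $c_0:=\log(\bar m/r)>0$, then from each $x$ there is a deterministic infinite path along which $h$ increases by at least $c_0$ at each step.
\end{lem}

We call $h(x)$ the \emph{height} of $x$, and the path in the last statement the \emph{ladder} from $x$.

\begin{proof}
Let $\calM\subset[\kappa,\kappa^{-1}]^S$ be the support of the law of $(m(e,s))_{s\in S}$. We construct $\varphi=e^{-h}$ such that
\begin{equation}\label{eq:allb}
\sum_sb_s\varphi(xs)\le r\varphi(x)\quad\text{for all }b\in\calM,\ x\in\Gamma.
\end{equation}
In the directed case, a large multiple of $\tau$ serves as $h$. Consider the static case.

Let $r'>\rho_c$ and let $F\ni e$ be finite. For $a\in\calM^F$, let $m_a$ be the matrix on $F$ with $m_a(x,xs)=a_{x,s}$. Almost surely, arbitrarily good approximations of the pattern $a$ occur on translates of $F$. Hence $m_a$ has spectral radius at most $\rho_c$. The function
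\[
G_a=(I-m_a/r')^{-1}\Ind_{\{e\}},
\]
extended by $0$ outside $F$, is thus non-negative and continuous in $a$, and $G_a(e)\ge1$. Choose $a$ to maximise $\sum_xG_a(x)$.

Suppose that $\sum_sb_sG_a(xs)>\sum_sa_{x,s}G_a(xs)$ for some $x\in F$ and $b\in\calM$. Let $a'$ be obtained from $a$ by replacing $a_x$ with $b$. Then $(I-m_{a'}/r')G_a=\Ind_{\{e\}}-\eta\Ind_{\{x\}}$ for some $\eta>0$, so
\[
G_{a'}=G_a+\eta(I-m_{a'}/r')^{-1}\Ind_{\{x\}}.
\]
This contradicts maximality. Therefore $\sum_sb_sG_a(xs)\le r'G_a(x)$ for all $x\in F$ and $b\in\calM$.

In particular $\kappa G_a(xs)\le r'G_a(x)$ for $x\in F$. Any given $x$ is joined to $e$ by paths in both directions, so $G_a(x)/G_a(e)$ stays bounded away from $0$ and $\infty$ as $F\uparrow\Gamma$ and $r'\downarrow r$. A subsequential limit $\varphi>0$ satisfies \eqref{eq:allb}. It also satisfies $\kappa\varphi(xs)\le r\varphi(x)$. As each $s^{-1}$ is a product of elements of $S$, the increments of $h=-\log\varphi$ are bounded.

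Finally, take $b\in\calM$ with $\sum_sb_s=\bar m$ in \eqref{eq:allb}. This gives $\min_s\varphi(xs)\le(r/\bar m)\varphi(x)$, and iterating produces the ladder.
\end{proof}

\subsection{Proof of Theorem~\ref{th:equal}}

By \eqref{eq:MT} and stationarity, it suffices to prove that $\rho'_{c,e}\ge\rho$ almost surely, and we may assume that $\rho>\rho_c$. Fix $r\in(\rho_c,\rho)$ and the corresponding height function. Put
\[
\lambda=\log\rho,\qquad\Lambda=2\log(1/\kappa),
\]
so that $\kappa e^{-\lambda}\ge e^{-\Lambda}$. The main step is the following estimate.

\begin{prop}\label{prop:tail}
For all $\varepsilon>0$ and $M<\infty$, there are arbitrarily large $N$ such that
\[
\bP\big(m^N1(e)<e^{(\lambda-\varepsilon)N}\big)\le(4|S^N|)^{-M}.
\]
\end{prop}

We use two standard facts about a finite family $\eta=(\eta_x)$ of i.i.d.\ variables with values in a finite set.
\begin{itemize}
\item[(T)] \emph{Talagrand's inequality} \cite[Theorem 4.1.1]{Talagrand}. For a set $\calB$ of configurations, let
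\[
d_T(\eta,\calB)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \min_{\eta'\in\calB}\ \sum_x\alpha_x\Ind(\eta_x\ne\eta'_x).
\]
Then $\bP(\calB)\,\bP(d_T(\eta,\calB)\ge y)\le e^{-y^2/4}$ for all $y\ge0$.
\item[(H)] \emph{Hypercontractivity} \cite[Lemma 3.2 and Theorem 3.5]{DSC}. Let $\eta^*$ be obtained from $\eta$ by resampling each coordinate independently with probability $t\in(0,1)$, and let $T_tf(\eta)=\bE[f(\eta^*)\mid\eta]$. There is $p\in(1,2)$, depending only on $t$ and the law of one coordinate, such that $\|T_tf\|_{L^2}\le\|f\|_{L^p}$ for all $f$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
It is enough to prove the statement for small $\varepsilon$, and with $(4+2\Lambda)\varepsilon$ in place of $\varepsilon$. Let $\varepsilon_0=\varepsilon/(2+2\Lambda)$.

\emph{Step 1: sites with many visits can be neglected.} Given $K\ge1$ and a path $(x_0,\dots,x_n)$, let $\ell_x=\#\{i<n:x_i=x\}$. Call $x$ \emph{heavy} if $\ell_x>K$, and call the path \emph{slow} if $\sum_{x\text{ heavy}}\ell_x\ge\varepsilon_0n$.

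Consider a slow path from $e$, and indices smaller than $n$. Let $i_1$ be the first index at which the path is at a heavy site, and $j_1$ the last index at which it is at $x_{i_1}$. Let $i_2$ be the first index after $j_1$ at which it is at a heavy site, and so on. This yields at most $n/K$ disjoint intervals $[i_l,j_l]$, which contain all visits to heavy sites. Their total length $J=\sum_l(j_l-i_l)$ is therefore at least $(\varepsilon_0-1/K)n$.

There are at most $(eK)^{2n/K}$ choices for these intervals. Given the intervals, the path is determined by the corresponding loops and by the path of length $n-J$ left after removing them. By \eqref{eq:super}, the loops of length $j$ at any given site have total weight at most $r^j$. Hence the slow paths have total weight at most
\[
(eK)^{2n/K}\max_{(\varepsilon_0-1/K)n\le J\le n}r^J\,m^{n-J}1(e).
\]
For $K>1/\varepsilon_0$, the upper exponential growth rate of this expression is at most
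\[
\tfrac2K\log(eK)+\lambda-(\varepsilon_0-\tfrac1K)(\lambda-\log r).
\]
Fix $K$ so large that this is less than $\lambda$. Then the total weight of the paths that are not slow has upper growth rate $\lambda$, almost surely.

\emph{Step 2: concentration.} Let $\eta_x(s)$ be $m(x,xs)$ rounded down to the set $\{\kappa e^{j\varepsilon_0}:j\in\N_0\}$. The vectors $\eta_x$ are i.i.d.\ and take finitely many values. Define a modified weight $\tilde w(\gamma)\le w(\gamma)$ as follows: a step from $x$ to $xs$ contributes the factor $\kappa$ if $x$ is heavy for $\gamma$, and $\eta_x(s)$ otherwise. Put
\[
F_n(z;\eta)=\log\sum_\gamma\tilde w(\gamma),
\]
where the sum is over paths of length $n$ from $z$. If $\gamma$ is not slow, then $\tilde w(\gamma)\ge e^{-(1+\Lambda)\varepsilon_0n}w(\gamma)=e^{-\varepsilon n/2}w(\gamma)$. By Step 1, almost surely $F_n(e;\eta)\ge(\lambda-\varepsilon)n$ infinitely often. By the Borel--Cantelli lemma, there are infinitely many $n$ with
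\begin{equation}\label{eq:goodn}
\bP\big(F_n(e;\eta)\ge(\lambda-\varepsilon)n\big)\ge n^{-2}.
\end{equation}
For the rest of the proof, $n\to\infty$ along these values.

Let $\alpha_x(z;\eta)$ be the mean of $\ell_x\Ind(\ell_x\le K)$ under the probability measure proportional to $\tilde w$ on paths of length $n$ from $z$. Then $0\le\alpha_x\le K$ and $\sum_x\alpha_x\le n$, so $\|\alpha\|_2^2\le Kn$. By Jensen's inequality, any two configurations satisfy
\begin{equation}\label{eq:lip}
F_n(z;\eta')\ge F_n(z;\eta)-\Lambda\sum_x\alpha_x(z;\eta)\Ind(\eta_x\ne\eta'_x).
\end{equation}
Thus every configuration in the event \eqref{eq:goodn} is at distance $d_T\ge\varepsilon n/(\Lambda\sqrt{Kn})$ from the set $\{F_n(e;\cdot)\le(\lambda-2\varepsilon)n\}$. By (T),
\begin{equation}\label{eq:gauss}
\bP\big(F_n(e;\eta)\le(\lambda-2\varepsilon)n\big)\le n^2\exp\Big(-\frac{\varepsilon^2n}{4K\Lambda^2}\Big).
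\end{equation}

By submultiplicativity, $g=\lim_k\frac1k\log|S^k|$ exists and $|S^k|\ge e^{gk}$ for all $k$. If $g=0$, then \eqref{eq:gauss} proves the proposition with $N=n$.

\emph{Step 3: exponential growth.} Assume $g>0$. Let $k=\lceil\varepsilon n\rceil$, $N=n+k$ and
\[
\calB=\{\eta':F_n(z;\eta')\le(\lambda-4\varepsilon)n\text{ for all }z\in S^k\}.
\]
Only finitely many coordinates are involved. If $\eta\notin\calB$ and $n$ is large, then
\[
m^N1(e)\ge\kappa^ke^{(\lambda-4\varepsilon)n}\ge e^{(\lambda-(4+2\Lambda)\varepsilon)N}.
\]
Since $|S^N|\le|S|^N$, it suffices to show that $\frac1n\log\bP(\calB)\to-\infty$. To this end we replace $\alpha$ in \eqref{eq:lip} by a vector of much smaller norm.

Let $t=\varepsilon/(8\Lambda)$. Let $\eta^*$ be as in (H), let $R$ be the set of resampled coordinates, and let $z$ be independent and uniform on $S^k$. Note that $\eta^*$ has the law of $\eta$ and is independent of $R$. Define
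\begin{gather*}
A_x(\eta)=\frac1{|S^k|}\sum_{z'\in S^k}\alpha_x(z';\eta),\qquad\beta_x=T_tA_x,\\
D(\eta)=\bE\Big[\big((\lambda-2\varepsilon)n-F_n(z;\eta^*)\big)^++\Lambda\sum_{x\in R}\alpha_x(z;\eta^*)\ \Big|\ \eta\Big].
\end{gather*}
Apply \eqref{eq:lip} with $\eta^*$ in place of $\eta$, use $\Ind(\eta^*_x\ne\eta'_x)\le\Ind(x\in R)+\Ind(\eta_x\ne\eta'_x)$, and take the conditional expectation given $\eta$. For every $\eta'$ we obtain
\begin{equation}\label{eq:lip2}
\max_{z'\in S^k}F_n(z';\eta')\ge(\lambda-2\varepsilon)n-D(\eta)-\Lambda\sum_x\beta_x(\eta)\Ind(\eta_x\ne\eta'_x).
\end{equation}

By \eqref{eq:gauss} and the bound $F_n\ge n\log\kappa$, we have $\bE[D]\le o(n)+\Lambda tn\le\varepsilon n/4$ for large $n$. By stationarity,
\[
\bE[A_x]=\frac1{|S^k|}\sum_{z'\in S^k}\bE[\alpha_{z'^{-1}x}(e;\eta)]\le\frac n{|S^k|}.
\]
Also $0\le A_x\le K$ and $\sum_x\bE[A_x]\le n$. Hence (H) gives
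\[
\bE\|\beta\|_2^2\le\sum_x\big(K^{p-1}\bE[A_x]\big)^{2/p}\le\zeta_nn,\qquad\text{where }\zeta_n=K^2\Big(\frac n{|S^k|}\Big)^{2/p-1}\to0.
\]

By Markov's inequality, with probability at least $1/2$ we have both $D(\eta)\le\varepsilon n$ and $\|\beta(\eta)\|_2^2\le4\zeta_nn$. For such $\eta$ and any $\eta'\in\calB$, \eqref{eq:lip2} forces $\sum_x\beta_x(\eta)\Ind(\eta_x\ne\eta_x')\ge\varepsilon n/\Lambda$. Hence $d_T(\eta,\calB)^2\ge\varepsilon^2n/(4\Lambda^2\zeta_n)$, and (T) yields
\[
\bP(\calB)\le2\exp\Big(-\frac{\varepsilon^2n}{16\Lambda^2\zeta_n}\Big).\qedhere
\]
\end{proof}

We now concatenate blocks of length $N$. Let $c_1=(\lambda-\log r)/2$, so that $0<c_1\le c_0$. Fix an integer $q>2C_0/c_1$ and $\varepsilon\in(0,c_1/2)$. Take a large $N$ from Proposition~\ref{prop:tail} with $M=q/\varepsilon$. Call a site $y$ \emph{bad} if $m^N1(y)<e^{(\lambda-\varepsilon)N}$.

A \emph{block} from $y$ is a path of length $N$ from $y$ that ends at height at least $h(y)+c_1N$. Let $Y(y)$ be the total weight of the blocks from $y$. By \eqref{eq:super}, the other paths of length $N$ from $y$ have total weight at most $r^Ne^{c_1N}=e^{(\lambda-c_1)N}$. Moreover, the first $N$ steps of the ladder form a block. So, for $N$ large,
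\begin{equation}\label{eq:Y}
Y(y)\ge e^{(\lambda-2\varepsilon)N}\ \text{ if $y$ is not bad},\qquad Y(y)\ge\kappa^N\ge e^{(\lambda-\Lambda)N}\ \text{ always}.
\end{equation}

A \emph{chain} of size $J$ is a sequence $y_0=e,y_1,\dots,y_{J-1}$ in which each term is joined to the next by a block. The set of such chains is deterministic and has at most $|S^N|^J$ elements. Whether $y$ is bad depends only on sites whose height is within $C_0N$ of $h(y)$. Along a given chain, the events $\{y_j\text{ is bad}\}$ are therefore independent when $j$ ranges over a residue class modulo $q$. If a chain has at least $\varepsilon J$ bad terms, then some class contains at least $\varepsilon J/q$ of them. Summing over chains and sets of indices, the probability that such a chain exists is at most
\[
|S^N|^J\,2^J\,(4|S^N|)^{-M\varepsilon J/q}=2^{-J}.
\]
So almost surely, for all large $J$, every chain of size $J$ has fewer than $\varepsilon J$ bad terms. By \eqref{eq:Y}, it then satisfies
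\[
\prod_{j<J}Y(y_j)\ge\rho_1^{NJ},\qquad\text{where }\rho_1=e^{\lambda-(2+\Lambda)\varepsilon}.
\]

Fix such an environment. Let $Q$ be the law of the infinite path from $e$ obtained by choosing successive blocks with probabilities proportional to their weights. Write $Q[\gamma]$ for the probability that it begins with $\gamma$. If $\gamma$ consists of $J$ blocks, then $Q[\gamma]=w(\gamma)/\prod_{j<J}Y(y_j)$. Adding fewer than $N$ steps does not increase $Q[\gamma]$, and multiplies $w(\gamma)$ by at least $\kappa^N$. Hence $Q[\gamma]\rho_1^{|\gamma|}/w(\gamma)$ is bounded over all finite paths from $e$. Thus $Q$ is a flow of the kind used by Lyons \cite{Lyons} to bound branching numbers. Set
\[
u(x)=\sup\big\{Q[\gamma]\rho_1^{|\gamma|}/w(\gamma):\gamma\text{ a path from $e$ to $x$}\big\},
\]
with $\sup\emptyset=0$. Then $u$ is bounded and $u(e)\ge1$. Since $Q[\gamma]$ is the sum of $Q[\gamma']$ over the one-step extensions $\gamma'$ of $\gamma$, we have $\rho_1u\le mu$. Therefore $\rho'_{c,e}\ge\rho_1$. Letting $\varepsilon\to0$ completes the proof. \qed

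\subsection{Proof of Part 1 of Theorem~\ref{th:survival}}

\subsubsection*{Survival when $\rho>1$}

Given Theorem~\ref{th:equal}, this is the argument of \cite[Theorem 2.4]{MT}. Let $1<\rho_1<\rho_2<\rho$. There is $u:\Gamma\to[0,1]$ with $mu\ge\rho_2u$ and $u(e)>0$. For a particle at $x$, put $U=\sum_s\xi_su(xs)$. Then $U^2\le|\xi|^2\max_su(xs)$, so $U$ has mean $mu(x)$ and second moment at most $\kappa^{-2}mu(x)$. For a small $\delta>0$ and all $t\in[0,\delta]$,
\[
\int e^{-tU}d\omega_x\le1-t(1-t\kappa^{-2})mu(x)\le e^{-t\rho_1u(x)}.
\]
Hence $\exp(-\delta\rho_1^{-n}\sum_{|v|=n}u(X_v))$ is a $\Pm_e^\omega$-supermartingale. Its limit has mean less than $1$, so
\begin{equation}\label{eq:growth}
\Pm_e^\omega\big(\liminf_nN_n^{1/n}\ge\rho_1\big)>0.
\end{equation}

\subsubsection*{Survival implies $\rho>1$}

Assume that $\Pm_e(\glSurv)>0$. By \eqref{eq:positive}, almost surely survival is possible from every site. If $\rho_c>1$ then $\rho>1$ by \eqref{eq:MT}, so we assume $\rho_c\le1$.

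We first check that $\bar m>1$. Otherwise $N_n$ is a non-negative integer-valued supermartingale, and so is eventually constant. Let $a(x)$ be the largest atom of the law of $|\xi|$ under $\omega_x$. If $a(e)=1$, then $|\xi|=1$ holds $\omega_e$-almost surely, by ellipticity and $\bar m\le1$. Thus $\bE[a(e)]<1$ by Assumption~\ref{assum}. Whenever generation $n$ occupies a new site, $\Pm_e(N_{n+1}=N_n\mid\calF_n)\le\bE[a(e)]$. By \eqref{eq:range}, $N_n$ then changes infinitely often on $\glSurv$, a contradiction.

We may therefore use Lemma~\ref{lem:height} with $r=1$ and $c_0>0$. By \eqref{eq:super}, $\sum_{|v|=n}e^{-h(X_v)}$ is a supermartingale. The maximal inequality gives
\begin{equation}\label{eq:back}
\Pm_y^\omega\big(\text{some particle has height less than }h(y)-t\big)\le e^{-t}.
\end{equation}

Let $H(x)=\{y:h(y)\ge h(x)\}$. The \emph{confined process from $x$} starts from one particle at $x$, and particles born outside $H(x)$ are deleted. A particle is \emph{immortal} in a given process if it has infinitely many descendants there. Let $\sigma_k(x)$ be the probability, given $\omega$, that the confined process from $x$ has at least two immortal particles in generation $k$. It depends only on the environment in $H(x)$. The sets $H(x)$ need not be translates of one another, but the following bound is uniform.

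\begin{lem}\label{lem:fresh}
For every $\varepsilon>0$ there are $k\in\N$ and $\delta>0$ such that $\bP(\sigma_k(x)<\delta)\le\varepsilon$ for all $x\in\Gamma$.
\end{lem}

\begin{proof}
Let $\bar\sigma_k(y)$ be the same probability for the unconfined process from $y$. It is non-decreasing in $k$, and its law does not depend on $y$. Since $\bar m>1$, almost surely some site that can be reached from $y$ allows two or more children. As survival is possible from every site, $\lim_k\bar\sigma_k(y)>0$ almost surely. Choose $k'$ and $\delta'>0$ with $\bP(\bar\sigma_{k'}(y)<2\delta')\le\varepsilon$, and then $j$ with $e^{-c_0j}\le\delta'$.

Let $y$ be the position of the ladder from $x$ after $j$ steps. With probability at least $\kappa^j$, a line of descent follows the ladder to $y$. By \eqref{eq:back}, the progeny of a particle at $y$ leaves $H(x)$ with probability at most $\delta'$. Hence $\sigma_{j+k'}(x)\ge\kappa^j(\bar\sigma_{k'}(y)-\delta')$, and we may take $k=j+k'$ and $\delta=\kappa^j\delta'$.
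\end{proof}

For the confined process from $x$ and $t\ge0$, let $\calL_t$ be the set of particles that are the first in their line of descent to have height at least $h(x)+t$. Put
\[
Z(x,t)=\expE_x^\omega|\calL_t|.
\]
This is the total weight of the paths from $x$ in $H(x)$ that are stopped on first reaching height at least $h(x)+t$. Let $Z^T(x,t)$ be the contribution of the paths of length at most $T$.

Let $t>0$ and let $j\ge t/c_0$ be an integer. The kernel $m(y,z)e^{h(y)-h(z)}$ is substochastic, and gives each step probability at least $\kappa e^{-C_0}$. From any point of the strip $\{h(x)\le h<h(x)+t\}$, the ladder leaves the strip within $j$ steps. The chain with this kernel therefore stays in the strip for $T$ steps with probability at most $\chi_T=(1-(\kappa e^{-C_0})^j)^{\lfloor T/j\rfloor}$. Returning to the weights $w$, we get
\begin{equation}\label{eq:Zbounds}
\kappa^j\le Z(x,t)\le e^{t+C_0},\qquad Z(x,t)-Z^T(x,t)\le e^{t+C_0}\chi_T.
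\end{equation}
Likewise, the expected number of particles of generation $T$ whose line has stayed in the strip is at most $e^t\chi_T$, which tends to $0$. So almost surely $\calL_t$ is finite, and every infinite line of descent of the confined process passes through it.

\begin{prop}\label{prop:logZ}
We have $\displaystyle\liminf_{t\to\infty}\ \inf_{x\in\Gamma}\ \frac1t\,\bE[\log Z(x,t)]>0$.
\end{prop}

\begin{proof}
We work with the confined process from $x$ under the annealed law. No constant below depends on $x$. By Lemma~\ref{lem:fresh}, this process survives with probability at least some $p_0>0$.

Give the children of each particle an independent uniformly random order. On survival, define the \emph{spine} by starting at the root and always moving to the first immortal child. A \emph{fork} is a particle with at least two immortal children.

Fix $a\ge0$ and list $\calL_a$ in lexicographic order as $v_1,v_2,\dots$. Let $I$ be the least $i$ such that $v_i$ is immortal, with $I=\infty$ if there is none. Then $\Pm_x(I<\infty)\ge p_0$, and the spine passes through $v_I$. Let $\calG$ be generated by the ordered tree, with its positions, from which the strict descendants of $\calL_a$ have been removed. The quenched law of this tree involves only sites of height less than $h(x)+a$. The environment at the remaining sites is thus independent of $\calG$. Consequently, if $k$ and $\delta$ correspond to $\varepsilon$ in Lemma~\ref{lem:fresh}, then
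\begin{equation}\label{eq:freshline}
\Pm_x\big(\sigma_k(X_{v_i})<\delta\mid\calG\big)\le\varepsilon\quad\text{on }\{|\calL_a|\ge i\}.
\end{equation}
Given $\omega$ and $\calG$, the subtrees of the $v_i$ are independent. Since $H(X_{v_i})\subset H(x)$, the particle $v_i$ has two immortal descendants $k$ generations later with conditional probability at least $\sigma_k(X_{v_i})$.

The index $I$ depends on the whole environment, so \eqref{eq:freshline} cannot be applied to $v_I$ directly. The key point is that $I$ is tight. Take $k_1,\delta_1$ from Lemma~\ref{lem:fresh} with $\varepsilon=p_0/8$, and $K$ with $(1-\delta_1)^{K/2}\le p_0/4$. By \eqref{eq:freshline} and Markov's inequality, the probability that $|\calL_a|\ge K$ and $\sigma_{k_1}(X_{v_i})<\delta_1$ for at least half of the indices $i\le K$ is at most $p_0/4$. If fewer than half of them have this property, then $v_1,\dots,v_K$ are all mortal with conditional probability at most $(1-\delta_1)^{K/2}$. Therefore $\Pm_x(K<I<\infty)\le p_0/2$, and so $\Pm_x(I\le K)\ge p_0/2$.

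Now take $k,\delta$ from Lemma~\ref{lem:fresh} with $\varepsilon=p_0/(4K)$. A union bound in \eqref{eq:freshline} gives
\[
\Pm_x\big(I\le K,\ \sigma_k(X_{v_I})\ge\delta\big)\ge p_0/4.
\]
Given $\omega$ and $\calG$, the probability that $v_1,\dots,v_{i-1}$ are mortal and that $v_i$ has two immortal descendants $k$ generations later is at least $\Pm_x(I=i\mid\omega,\calG)\,\sigma_k(X_{v_i})$. On that event, one of the first $k$ particles of the spine, counted from $v_I$, is a fork. Summing over $i$,
\begin{equation}\label{eq:fork}
\Pm_x\big(\text{the spine has a fork among its first $k$ particles counted from }\calL_a\big)\ge\delta p_0/4.
\end{equation}

Let $D=(k+1)C_0$, and apply \eqref{eq:fork} with $a=jD$ for $0\le j<\lfloor t/D\rfloor$. The $j$th group of $k$ particles lies strictly before $\calL_{(j+1)D}$, so these groups are disjoint. Let $B$ be the number of forks on the spine strictly before $\calL_t$, with $B=0$ on extinction. Then
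\[
\expE_x[B]\ge\lfloor t/D\rfloor\,\delta p_0/4.
\]

Condition on an infinite family tree, but not on the random orders. The spine then chooses uniformly among the immortal children at each step. It reaches a given particle of $\calL_t$ that has $b$ forks among its strict ancestors with probability at most $2^{-b}$. The entropy of a law on $\calL_t$ is at most $\log|\calL_t|$, so the conditional mean of $B\log2$ is at most $\log|\calL_t|$. By Jensen's inequality,
\begin{equation}\label{eq:logplus}
\bE[\log(1+Z(x,t))]\ge\expE_x[\log(1+|\calL_t|)]\ge\lfloor t/D\rfloor\,\frac{\delta p_0\log2}4.
\end{equation}

It remains to control the negative part of $\log Z$. Let $\varepsilon'>0$, with corresponding $k'$ and $\delta'\le1$ in Lemma~\ref{lem:fresh}. We have $Z(x,t)\ge\Pm_x^\omega(\calL_t\ne\emptyset)\ge\sigma_{k'}(x)$. Together with \eqref{eq:Zbounds}, this gives
\[
\bE[\log^-Z(x,t)]\le\log(1/\delta')+\varepsilon'\lceil t/c_0\rceil\log(1/\kappa).
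\]
As $\varepsilon'$ is arbitrary, the left-hand side is $o(t)$ uniformly in $x$. Since $\log Z\ge\log(1+Z)-\log2-\log^-Z$, the proposition follows from \eqref{eq:logplus}.
\end{proof}

Finally we convert growth per unit of height into growth per unit of time. Choose $t_0>0$ such that $\bE[\log Z(x,t)]\ge2$ for all $x$ and all $t\ge t_0$, and let $t_1=t_0+C_0$. By \eqref{eq:Zbounds}, there is $T$ such that $Z^T(x,t)\ge Z(x,t)/2$ for all $x$ and all $t\in[t_0,t_1]$. For these $t$ we have $\bE[\log Z^T(x,t)]\ge1$.

Let $W_j(y)$ be the total weight of the paths from $e$ to $y$ of length at most $jT$ that first reach height at least $jt_1$ at their endpoint. Put $W_j=\sum_yW_j(y)$, so that $W_0=1$. If $W_j(y)>0$, then $t_y:=(j+1)t_1-h(y)$ lies in $[t_0,t_1]$. Concatenation gives $W_{j+1}\ge\sum_yW_j(y)Z^T(y,t_y)$. By Jensen's inequality,
\[
\log W_{j+1}\ge\log W_j+\sum_y\frac{W_j(y)}{W_j}\log Z^T(y,t_y).
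\]
The weights $W_j(\cdot)$ depend only on sites of height less than $jt_1$, and the variables $Z^T(y,t_y)$ only on the other sites. Hence $\bE[\log W_j]\ge j$.

On the other hand, $W_j\le\sum_{n\le jT}m^n1(e)$. So $j^{-1}\log W_j$ is bounded above by a constant, and if $\rho\le1$ its limit superior is almost surely at most $0$. By Fatou's lemma this is incompatible with $\bE[\log W_j]\ge j$. We conclude that $\rho>1$. \qed

\subsection{Proof of Part 2 of Theorem~\ref{th:survival} and of Corollary~\ref{cor:thinning}}

Both follow from a zero--one law.

\begin{prop}\label{prop:01}
If $\calA$ is upward closed and $\Pm_e(\calA)>0$, then $\Pm_e(\glSurv\setminus\calA)=0$.
\end{prop}

\begin{proof}
We may assume that survival has positive probability, so that $\bar m>1$.

\emph{First case: $\rho_c\le1$.} Take $h$ from Lemma~\ref{lem:height} with $r=1$. Let $T_a$ be the first generation containing a particle of height at least $a$. By \eqref{eq:back}, the heights of all particles are almost surely bounded below. From a height above $-b$, a line of descent follows the ladder up to height $a$ with probability bounded below in terms of $a$ and $b$. By L\'evy's zero--one law, $T_a<\infty$ almost surely on $\glSurv$. Also $T_a\ge a/C_0$.

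In generation $T_a$, choose a particle at a site $x$ with $h(x)\ge a$. Consider the event that one of its lines of descent follows the ladder for $j$ steps, and that the progeny of the resulting particle stays in $H(x)$ and belongs to $\calA$. Its quenched probability depends only on the environment in $H(x)$, which has not been used so far. By \eqref{eq:back},
\[
\Pm_e(\calA\mid\calF_{T_a})\ge\kappa^j\big(\Pm_e(\calA)-e^{-c_0j}\big)\quad\text{on }\{T_a<\infty\}.
\]
For a fixed large $j$ this is a positive constant. We let $a\to\infty$ and apply L\'evy's law again.

\emph{Second case: $\rho_c>1$.} We are then in the static case, and we use finite supercritical patterns, as in \cite{CPa}. There is a finite set $F\ni e$ on which the restriction of $m$ is irreducible and, with positive probability, has spectral radius greater than $1$. The process from $e$, killed outside $F$, therefore survives with annealed probability $c>0$.

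Let $(x_iF)_i$ be a maximal family of disjoint translates of $F$. For every $y$, some $x_i$ belongs to $yFF^{-1}$. Choose $D$ such that each element of $FF^{-1}$ is a product of at most $D$ elements of $S$. Let $T_i$ be the first generation containing a particle from which $x_i$ can be reached in at most $D$ steps. No site of $x_iF$ is occupied before $T_i$. Hence, on $\{T_i<\infty\}$,
\[
\Pm_e(\text{some site is occupied infinitely often}\mid\calF_{T_i})\ge\kappa^Dc.
\]
By \eqref{eq:range}, on $\glSurv$ the $T_i$ take arbitrarily large finite values. By L\'evy's law, almost surely on $\glSurv$ some site $x$ is occupied infinitely often. At each such time $n$ we have $\Pm_e^\omega(\calA\mid\calF_n)\ge\Pm_x^\omega(\calA)$, which is positive by \eqref{eq:positive}. L\'evy's law under $\Pm_e^\omega$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{th:survival}]
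By Part 1 we may assume $\rho>1$. For $1<\rho_1<\rho$, the event $\{\liminf_nN_n^{1/n}\ge\rho_1\}$ is upward closed, and has positive probability by \eqref{eq:growth}. It thus holds almost surely on $\glSurv$. The bound $\limsup_nN_n^{1/n}\le\rho$ follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thinning}]
The thinned process satisfies Assumption~\ref{assum} and has mean matrix $pm$. Theorems~\ref{th:equal} and~\ref{th:survival}, with Markov's inequality, give every assertion except continuity. The function $\theta$ is non-decreasing and is a decreasing limit of continuous functions, so it is right-continuous.

For left-continuity we may assume $p\rho>1$. Let $\calA$ be the set of trees on which Bernoulli percolation with some parameter $q<1$ has an infinite cluster almost surely. This set is upward closed. It has positive probability for the $p$-thinned process, because $\theta(pq)>0$ for $q$ close to $1$. By Proposition~\ref{prop:01}, it occurs almost surely on survival. Attach i.i.d.\ uniform labels in $(0,1)$ to the edges of the $p$-thinned tree. Almost surely on survival, there is then an infinite ray from the root whose labels have supremum less than $1$. Hence $\theta(pq)\to\theta(p)$ as $q\uparrow1$.
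\end{proof}

\section{Continuous-time results and the FKPP equation}\label{sec:continuous}

We consider the static case, with $e\notin S$. A particle at $x$ jumps to $xs$ at rate $a_s(x)$, splits into two at rate $b(x)$, and dies at rate $d(x)$. We assume that the vectors $((a_s(x))_{s\in S},b(x),d(x))$ are i.i.d.\ and uniformly bounded, that the $a_s$ are bounded away from $0$, and that $b+d$ is not almost surely zero. The expectation semigroup is generated by
\[
Lf(x)=\sum_{s\in S}a_s(x)\big(f(xs)-f(x)\big)+c(x)f(x),\qquad c=b-d.
\]
With the sign convention of \cite{MT}, the eigenvalues of Berestycki and Rossi are
\begin{align*}
\lambda_1'(L)&=\sup\{\lambda:\exists u>0\text{ bounded},\ Lu\ge\lambda u\},\\
\lambda_1''(L)&=\inf\{\lambda:\exists u:\Gamma\to\R,\ \inf u>0,\ Lu\le\lambda u\}.
\end{align*}

\begin{theo}\label{th:continuous}
There is a constant $\lambda$ such that $\lambda_1'(L)=\lambda_1''(L)=\lambda$ almost surely. Almost surely, the following are equivalent:
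\begin{enumerate}
\item $\lambda>0$;
\item the process survives with positive probability;
\item the FKPP equation $Lu=u^2$ has a positive bounded solution on $\Gamma$.
\end{enumerate}
\end{theo}

\begin{proof}
For a large constant $C$, the matrix $m=L+C$ is the mean matrix of a process with Poisson offspring that satisfies Assumption~\ref{assum} with step set $S\cup\{e\}$. If $u\ge0$ is bounded, non-zero and satisfies $mu\ge ru$, then $\sum_n(2\bar m)^{-n}m^nu$ has the same properties and is everywhere positive. Similarly, a non-negative solution of $mu\le ru$ that is finite at one site is finite everywhere. Thus $\lambda_1'(L)=\rho'_{c,e}-C$ and $\lambda_1''(L)=\rho''_{c,e}-C$, and the first claim follows from Theorem~\ref{th:equal}.

Next, add at rate $1$ an event that replaces a particle by one child at the same site. Regard every event, including a jump, as a reproduction. The resulting generations form a process satisfying Assumption~\ref{assum} with step set $S\cup\{e\}$. As the rates are bounded, it survives if and only if the original process does. Its mean matrix is $I+q^{-1}L$, where $q=1+b+d+\sum_sa_s$. Since $q$ is bounded above and below, its constant $\rho$ exceeds $1$ if and only if $\lambda>0$. By Theorem~\ref{th:survival}, (1) and (2) are equivalent.

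Statements (1) and (3) involve only $L$. To compare them we may take $b\equiv\beta$ and $d=\beta-c$, for any integer $\beta>\|c\|_\infty$. A function $v:\Gamma\to[0,1]$ then solves $Lv=\beta v^2$ if and only if $1-v$ is a fixed point of the offspring generating function of the process of generations. If $\lambda>0$, the survival probability is a positive such function, and $u=\beta v$ gives (3).

Conversely, given $u$ as in (3), choose $\beta>\sup u$ and put $v=u/\beta$. Iterating the generating function shows that the extinction probability from $x$ is at most $1-v(x)<1$. Hence $\lambda>0$.
\end{proof}

\section{Examples and counter-examples}\label{sec:examples}

We show that neither main theorem extends to all stationary ergodic environments. In both examples the $\xi_s$ are independent Poisson variables with means
\begin{equation}\label{eq:gauge}
m(x,xs)=p_s\,e^{\psi(xs)-\psi(x)}.
\end{equation}
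Here $(p_s)_{s\in S}$ is a positive probability vector, and $\psi\ge0$ is a stationary field with uniformly bounded increments. The conditions of Assumption~\ref{assum} hold, so only independence is lost.

\subsection{An ergodic environment with $\rho'_{c,x}<\rho''_{c,x}$}

Let $\Gamma$ have exponential growth, let $S$ be symmetric, and let $p_s=1/|S|$. Write $d$ for the word metric, and take $g>0$ with $|S^n|\ge e^{gn}$ for all $n$. Put $A=3(|S|+1)^2$, and let $(R_y)_{y\in\Gamma}$ be i.i.d.\ integers with $\bP(R_y\ge j)=A^{-j}$ for $j\in\N_0$. For $\beta>0$, define
\[
\psi(x)=\beta\max_y\big(R_y-d(x,y)\big).
\]
A ball of radius $j$ has at most $(|S|+1)^j$ points, so almost surely only finitely many terms are positive. The field $\psi$ is $\beta$-Lipschitz. It is ergodic, being a factor of an i.i.d.\ field.

By the Borel--Cantelli lemma, $\max_{y\in S^n}R_y\ge\lfloor gn/(2\log A)\rfloor$ for all large $n$. Keeping a single path to a maximiser, we find
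\[
\rho''_{c,e}\ge|S|^{-1}\exp\Big(\frac{\beta g}{2\log A}\Big),
\]
which exceeds $1$ for large $\beta$.

We claim that $\rho'_{c,e}\le1$. Suppose that $u\ge0$ is bounded and non-zero, and that $mu\ge ru$ with $r>1$. Then $v=e^\psi u$ satisfies $\max_sv(xs)\ge rv(x)$. So there is a path along which $v\to\infty$, and hence $\psi\to\infty$. The set $\{\psi>0\}$ therefore has an infinite component. This set is a locally finite union of balls. Hence there is an infinite sequence of distinct sites $y_i$ with $R_{y_i}\ge1$ and $d(y_i,y_{i+1})\le R_{y_i}+R_{y_{i+1}}$. However, the expected number of such sequences with $k$ terms and a given first term is at most
\[
\Big(\sum_{j\ge1}A^{-j}(|S|+1)^{2j}\Big)^k=2^{-k}.
\]
Thus $\rho'_{c,e}\le1<\rho''_{c,e}$ almost surely.

\subsection{An ergodic environment on $\Z^2$ with survival at criticality}

Let $S=\{0,\pm e_1,\pm e_2\}$, with $p_{e_1}=3/8$, $p_0=1/4$ and the other three values equal to $1/8$. The mean step is $(1/4,0)$. Let $U_k$, $k\ge1$, be independent and uniform on $[0,8^k)$. Put
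\[
d_k(x)=\operatorname{dist}\big(x_2-(-\tfrac12)^kx_1-U_k,\ 8^k\Z\big),\qquad\psi(x)=\sup_{k\ge1}\big(6^k-d_k(x)\big)^+.
\]
Since $\sum_k(6/8)^k<\infty$, the field $\psi$ is almost surely finite. It is stationary, and changes by at most $1$ in a step.

By the ergodic theorem, the asymptotic density of $\{\psi>M\}$ almost surely tends to $0$ as $M\to\infty$. Together with the Lipschitz bound, this implies $\psi(x)=o(|x|)$. By \eqref{eq:gauge}, $m^n1(0)=e^{o(n)}$, so $\rho''_{c,0}=1$.

To prove survival, we build a law $Q$ on infinite paths from $0$, in stages $k=1,2,\dots$. Stage $k$ consists of one or more independent bridges of the $p$-walk, each with $4^{k+1}$ steps and displacement $(4^k,(-2)^k)$. Such a displacement leaves $d_k$ unchanged, and shifts the argument of $d_{k+1}$ by $\frac32(-2)^k$. We end the stage after the first bridge whose endpoint satisfies $d_{k+1}\le2^k$. This takes at most $C4^k$ bridges. For $k\ge2$, we have $\psi\ge6^k-5\cdot4^k$ throughout stage $k$.

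By the local central limit theorem, the endpoint of each bridge of stage $k$ has probability at least $c4^{-k}$ under the $p$-walk. Let $\gamma$ be a path of length $n$ with $Q[\gamma]>0$ that ends during stage $k\ge2$. Then $n\le C16^k$ and
\[
\frac{Q[\gamma]}{w(\gamma)}\le\exp\big(\psi(0)+Ck4^k-6^k\big)\le C(\omega)\,n^{-2}.
\]
Let $\gamma_v$ be the ancestral path of the particle $v$. Then $M_n=\sum_{|v|=n}Q[\gamma_v]/w(\gamma_v)$ is a martingale with mean $1$. As the offspring numbers are Poisson,
\[
\expE_0^\omega[(M_n-M_{n-1})^2]=\sum_{|\gamma|=n}\frac{Q[\gamma]^2}{w(\gamma)}\le C(\omega)\,n^{-2}.
\]
So $M_n$ is bounded in $L^2$, and its limit is positive with positive probability. Hence $\Pm_0^\omega(\glSurv)>0$ although $\rho''_{c,0}=1$. These properties hold almost surely, so they also hold under almost every ergodic component of the law of $\psi$.

\end{document}
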